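# The moduli space of contact instantons: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraglia and Hekmati constructed the moduli space of contact instantons on a compact $K$-contact 5-manifold. They gave conditions for smoothness, identified the dimension with a transverse index, and showed that the space is Kähler or hyperkähler when the manifold is Sasakian or transverse Calabi–Yau. We give a short proof. One integration by parts shows that every instanton in Coulomb gauge near an irreducible one is basic, and the four-dimensional argument then applies. We also obtain this conclusion at reducible anti-self-dual instantons, and we compute the index on the spaces $Y^{p,q}$ from Riemann–Roch on $\mathbb{CP}^1$.

## 1. The theorem

Let $(M,\eta,\xi,g)$ be a closed connected $K$-contact 5-manifold, so the Reeb field $\xi$ is a unit Killing field. Put $H=\ker\eta$ and $\omega=d\eta$. As in [BH], $\omega$ is the Hermitian form of an almost complex structure $J$ on $H$. It is self-dual and $|\omega|^2=2$. Write $s_T$ and $W_T^\pm$ for the scalar and Weyl curvatures of the local leaf spaces of $\xi$. Let $T$ be the closure of the Reeb flow in $\mathrm{Isom}(M)$, which is a torus.

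If $M$ is Sasakian, $J$ makes the local leaf spaces Kähler. A Sasakian $M$ is *transverse Calabi–Yau* if $H$ carries three such Kähler structures $J_1=J,J_2,J_3$ with $J_1J_2=J_3$.

Let $P\to M$ be a principal $G$-bundle, with $G$ compact, connected and semisimple. A connection $A$ is a self-dual (SD) or anti-self-dual (ASD) *contact instanton* [KZ] if $*F_A=\eta\wedge F_A$ or $*F_A=-\eta\wedge F_A$, respectively. Fix one sign. Put $\Lambda=\Lambda^+H^*$ in the ASD case and $\Lambda=\Lambda^-H^*$ in the SD case, and let $\pi$ be the orthogonal projection onto $\Lambda$. The equation becomes

$$i_\xi F_A=0,\qquad \pi F_A=0 .$$

Let $\mathcal B$ be the space of $L^2_k$ connections modulo $L^2_{k+1}$ gauge transformations, where $k\ge4$. Let $\mathcal M\subset\mathcal B$ be the set of classes of instantons. Call $A$ *irreducible* if its stabiliser $\Gamma_A$ is the centre $Z(G)$, and write $\mathcal B^*,\mathcal M^*$ for the irreducible parts.

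The *transverse structure* of an instanton $A$ is the $A$-horizontal lift of $\xi$ to $P$. A $\mathfrak g_P$-valued form $\alpha$ is *horizontal* if $i_\xi\alpha=0$, and *basic* if also $i_\xi d_A\alpha=0$. Let $H^i_B=H^i_B(A)$ be the cohomology of the complex of basic sections

$$\Omega^0_B(\mathfrak g_P)\xrightarrow{\ d_A\ }\Omega^1_B(\mathfrak g_P)\xrightarrow{\ \pi d_A\ }\Gamma_B(\Lambda\otimes\mathfrak g_P).\tag{1}$$

Write $D$ for $\pi d_A$ acting on horizontal 1-forms, and set

$$Q=(d_A^*,D):\Gamma(H^*\otimes\mathfrak g_P)\to\Gamma((\mathbb R\oplus\Lambda)\otimes\mathfrak g_P).$$

A point of $\mathcal M^*$ is *smooth* if, near it, $\mathcal M$ is a submanifold of $\mathcal B^*$ with tangent space $H^1_B(A')$ at each point $[A']$.

**Theorem.**

**(a)** *$\mathcal M$ is Hausdorff and independent of $k$. For each instanton $A$ the spaces $H^i_B$ are finite-dimensional. There is a smooth $\Gamma_A$-equivariant map $\kappa$ from a ball in $H^1_B$ to $H^2_B$ such that a neighbourhood of $[A]$ is homeomorphic to a neighbourhood of the origin in*

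$$\kappa^{-1}(0)/\Gamma_A\qquad\text{if $A$ is ASD or irreducible},$$

$$\{(x,\varphi)\in H^1_B\times H^0_B:\ \kappa(x)=0,\ [x,\varphi]=0\}/\Gamma_A\qquad\text{if $A$ is SD}.$$

**(b)** *If $A$ is ASD or irreducible, every point of $\mathcal M$ near $[A]$ has a representative with the same transverse structure as $A$.*

**(c)** *Let $A$ be irreducible. If $\kappa$ vanishes near $0$, in particular if $H^2_B=0$, then $[A]$ is a smooth point. The torus $T$ acts on $\mathfrak g_P$, and $Q$ is $T$-transversally elliptic. If $H^2_B=0$, the dimension at $[A]$ is the invariant part of Atiyah's index [At]:*

$$\dim_{[A]}\mathcal M=\operatorname{ind}(Q)^T:=\dim(\ker Q)^T-\dim(\ker Q^*)^T .$$

**(d)** *$H^2_B=0$ at every irreducible instanton, so that $\mathcal M^*$ is a manifold, in each of these cases:*

1. *$s_T>0$, and $W_T^+=0$ (ASD case) or $W_T^-=0$ (SD case);*
2. *the ASD case, with $M$ Sasakian and $s_T>0$, for example Sasaki–Einstein;*
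3. *the ASD case, with $M$ transverse Calabi–Yau.*

**(e)** *In the ASD case, the $L^2$ metric on the set of smooth points is Kähler if $M$ is Sasakian, and hyperkähler if $M$ is transverse Calabi–Yau.*

### Previous work and what is new

This is the main result of Baraglia and Hekmati [BH, §§3–4 and Proposition 5.1], except that they prove (b) only for irreducible $A$ with $H^2_B=0$. They state (a) with a different obstruction space. The remark in §4 recovers that form.

Their proof builds a four-term elliptic differential graded Lie algebra and carries out Kuranishi's construction for it. A Gysin sequence, proved by Hodge theory and the vanishing of the index in odd dimensions, compares its cohomology with $H^*_B$. The resulting obstruction space contains a copy of $H^1_B$, so it cannot vanish when the moduli space has positive dimension. They therefore carry out a second Kuranishi construction and compare it with the first. The Kähler property comes from Taylor expansions of harmonic representatives in Kuranishi coordinates.

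I know of no other proof. Portilla and Sá Earp [PS] follow the same route in dimension seven, and Arai and Baba [AB] apply the theorem. Wang [W] studies instantons with the transverse structure fixed in advance. Kasuya [K] proves an analogue of (b) for simple flat bundles on Sasakian manifolds.

The new step here is Lemma 2, which shows directly that nearby solutions of the *nonlinear* equation are basic. It removes the four-term complex, the Gysin sequence, the odd-dimensional index argument and the comparison of two Kuranishi maps. One application of the implicit function theorem remains. For (e), a formula for the Levi-Civita connection replaces the expansions. No result of [BH] is used.

The other ideas are known. The passage to an elliptic operator in Lemma 1 also appears in [BH]. Section 5 is the usual Bochner argument [AHS, I]. Section 6 adapts the argument for Kähler quotients in [HKLR]. Lemma 2 is in the spirit of equivariant gauge theory, where fixed points in $\mathcal B^*$ are sorted by lifts of the group action [BM].

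## 2. Preliminaries

Fix an invariant inner product on $\mathfrak g$. Unmarked norms and inner products are those of $L^2$.

We use standard elliptic theory on closed manifolds and the usual **slice theorem** ([DK, §4.2]; see [KR] for general dimension and group). It says that $\mathcal B$ is Hausdorff and that, for small $\epsilon$, the map $a\mapsto[A+a]$ identifies

$$\{a:\ d_A^*a=0,\ \|a\|_{L^2_k}<\epsilon\}/\Gamma_A$$

with an open neighbourhood of $[A]$. The set $\mathcal B^*$ is open, and these maps are smooth charts on it.

**Regularity.** Given an $L^2_k$ instanton $A$, put a nearby smooth connection $B$ into the slice at $A$. The Coulomb condition $d_A^*(A-B)=0$ is symmetric in $A$ and $B$. So a gauge transform of $A$ equals $B+a$ with $d_B^*a=0$, and

$$(d_B^*a,\ i_\xi d_Ba,\ \pi d_Ba)=\text{a smooth term}+\text{a term quadratic in }a .$$

The left side has injective symbol. Indeed, a decomposable form $\zeta\wedge\alpha$ in $\Lambda^\pm H^*$ has square zero and so vanishes. If also $\alpha\perp\zeta\neq0$, then $\alpha=0$.

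Bootstrapping now bounds every Sobolev norm of $a$ in terms of its $L^2_k$ norm. Thus every class has a smooth representative, and the Sobolev topologies agree on the instantons in a slice at a smooth connection. Hence $\mathcal M$ is independent of $k$. From now on $A$ is a smooth instanton.

**The Reeb derivative.** Put $L=i_\xi d_A+d_Ai_\xi$. This is the Lie derivative along the horizontal lift of $\xi$. The lifted flow preserves $A$, because $i_\xi F_A=0$, and it covers isometries preserving $\eta$. So $L$ is a skew-adjoint derivation commuting with $d_A,d_A^*,i_\xi,\pi,Q$ and $Q^*$. A form is basic exactly when it is horizontal and killed by $L$.

In a flow box, $A$ and all basic forms are pulled back from the four-dimensional leaf space. For a real basic 3-form $\gamma$,

$$\int_M d\gamma\wedge\eta=\int_M\gamma\wedge\omega=0,$$

since a horizontal 5-form vanishes. So basic sections can be integrated by parts as on a closed 4-manifold. On them, $Q$ and $Q^*$ are given by the four-dimensional formulas.

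Let $Q_B$ and $Q_B^*$ be the restrictions of $Q$ and $Q^*$ to basic sections. Put

$$\mathcal H^0=\{f\in\Omega^0(\mathfrak g_P):d_Af=0\},\qquad \mathcal H^1=\ker Q_B,\qquad \mathcal H^2=\{s\text{ basic}:D^*s=0\}.$$

The space $\mathcal H^0$ is the Lie algebra of $\Gamma_A$, so it is zero when $A$ is irreducible.

**Lemma 1.** *The spaces $\mathcal H^i$ are finite-dimensional and represent $H^i_B$. The operator $Q_B:L^2_k\to L^2_{k-1}$ is Fredholm, with image the basic sections orthogonal to $\mathcal H^0\oplus\mathcal H^2$. Moreover*

$$\|c\|\le C(\|Qc\|+\|Lc\|)\quad\text{for every horizontal 1-form }c\perp\mathcal H^1.\tag{2}$$

*Proof.* At a covector $\zeta\ne0$ with $\zeta(\xi)=0$, the symbol of $Q$ is that of the four-dimensional operator $d^*\oplus d^\pm$, which is invertible. Hence

$$\Box_1=Q^*Q-L^2,\qquad \Box_2=QQ^*-L^2$$

are elliptic on $M$. Since $\langle\Box_1c,c\rangle=\|Qc\|^2+\|Lc\|^2$, we have $\ker\Box_1=\mathcal H^1$, and (2) is the spectral gap of $\Box_1$.

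Likewise $\ker\Box_2=\ker Q_B^*$. The two terms of $Q_B^*(f,s)=d_Af+D^*s$ are orthogonal, because $Dd_Af=[\pi F_A,f]=0$. Thus $\ker\Box_2=\mathcal H^0\oplus\mathcal H^2$.

The Green operators of $\Box_1$ and $\Box_2$ commute with $L$, so they preserve basic sections. The basic sections of the source and target of $Q$ therefore decompose orthogonally as

$$\mathcal H^1\oplus\operatorname{im}Q_B^*\qquad\text{and}\qquad(\mathcal H^0\oplus\mathcal H^2)\oplus\operatorname{im}Q_B .$$

These are the Hodge decompositions of (1), and they give the remaining claims. ∎

## 3. Nearby instantons are basic

**Lemma 2.** *Let $A+a$ be an instanton with $d_A^*a=0$ and $\|a\|_\infty$ sufficiently small. If $A$ is irreducible or ASD, then $a$ is basic. In every case $a=b+\varphi\eta$, where $b$ is basic, $\varphi\in\mathcal H^0$ and $[b,\varphi]=0$.*

*Proof.* Put $\varphi=a(\xi)$. Contracting $F_{A+a}=F_A+d_Aa+\frac12[a\wedge a]$ with $\xi$ gives

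$$La=d_A\varphi+[a,\varphi].\tag{3}$$

Since $d_A^*La=Ld_A^*a=0$, it follows that

$$d_A^*(d_A\varphi+[a,\varphi])=0.\tag{4}$$

Every $\varphi_0\in\mathcal H^0$ solves (4), as $d_A^*[a,\varphi_0]=[d_A^*a,\varphi_0]=0$. So the component $\varphi_1$ of $\varphi$ orthogonal to $\mathcal H^0$ solves it too. Pair with $\varphi_1$ and use the Poincaré inequality:

$$\|d_A\varphi_1\|^2=-\langle[a,\varphi_1],d_A\varphi_1\rangle\le C\|a\|_\infty\|d_A\varphi_1\|^2 .$$

For small $a$ this forces $\varphi_1=0$, so $\varphi\in\mathcal H^0$. If $A$ is irreducible, then $\varphi=0$, and (3) gives $La=0$. This proves the irreducible case, which is all that parts (c)–(e) of the Theorem need.

In general, put $c=La=[a,\varphi]$. This form is horizontal, since $c(\xi)=[\varphi,\varphi]=0$. It is orthogonal to $\mathcal H^1$, since $L$ is skew-adjoint and kills $\mathcal H^1$. Apply $L$ to the equations $d_A^*a=0$, $\pi F_{A+a}=0$ and $c=[a,\varphi]$. The result is

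$$Qc=(0,-\pi[a\wedge c]),\qquad Lc=[c,\varphi].$$

By (2), $\|c\|\le C\|a\|_\infty\|c\|$, so $c=0$. Hence $b=a-\varphi\eta$ is basic and commutes with $\varphi$.

Finally, $*\omega=\eta\wedge\omega$ gives $d^*\omega=2\eta$. For any 1-form $a$ and any $\psi\in\mathcal H^0$ with $[a,\psi]=0$, invariance of the inner product gives $[a\wedge a]\perp\psi\omega$. Therefore

$$\langle F_{A+a}-F_A,\psi\omega\rangle=\langle a,d_A^*(\psi\omega)\rangle=2\langle a(\xi),\psi\rangle.\tag{5}$$

In the ASD case both curvatures are orthogonal to $\omega$. Taking $\psi=\varphi$ gives $\varphi=0$. ∎

The connections $A$ and $A+a$ have the same transverse structure when $a(\xi)=0$. So Lemma 2 and the slice theorem prove **(b)**.

## 4. Local structure and dimension

**Proof of (a).** Let $S$ be the Hilbert space of basic $L^2_k$ 1-forms $b$ with $d_A^*b=0$. For $b\in S$ the curvature $F_{A+b}$ is basic. So $A+b$ is an instanton exactly when

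$$\Psi(b):=\pi F_{A+b}=Db+\tfrac12\pi[b\wedge b]$$

vanishes. The map $\Psi$ takes values in basic $L^2_{k-1}$ sections. By Lemma 1, its derivative at $0$ has kernel $\mathcal H^1$ and image $(\mathcal H^2)^\perp$.

By the implicit function theorem, the small $b\in S$ with $\Psi(b)\in\mathcal H^2$ form a smooth graph $b=\beta(x)=x+O(|x|^2)$ over a ball in $\mathcal H^1$. Set

$$\kappa=\Psi\circ\beta .$$

By uniqueness, $\beta$ and $\kappa$ are $\Gamma_A$-equivariant. If $A$ is irreducible or ASD, Lemma 2 says that all small solutions in the slice lie in $S$. The slice theorem gives the first model.

In the SD case, Lemma 2 reduces us to $a=b+\varphi\eta$ with $b$ basic, $\varphi\in\mathcal H^0$ and $[b,\varphi]=0$. For such $a$,

$$d_A^*a=d_A^*b,\qquad F_{A+a}=F_{A+b}+\varphi\omega .$$

Since $\omega$ is self-dual, a small $a$ of this form is a solution in the slice exactly when $b=\beta(x)$ with $\kappa(x)=0$. As $\beta$ is injective and commutes with $\exp(t\varphi)\in\Gamma_A$,

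$$[\beta(x),\varphi]=0\iff[x,\varphi]=0.\tag{6}$$

This gives the second model. ∎

*Remark.* The obstruction space in [BH] is isomorphic to $H^2_B\oplus H^1_B$ in the SD case, as in our model. In the ASD case it is $(H^2_B/\omega H^0_B)\oplus H^1_B$. To get a model with this target, write $\kappa=\kappa_0+\mu\omega$ with $\mu\in\mathcal H^0$ and $\kappa_0\perp\omega\mathcal H^0$. The map $x\mapsto(\kappa_0(x),[x,\mu(x)])$ has the same zeros as $\kappa$. Indeed, if $[x,\mu(x)]=0$, then (6) and (5), with $a=\beta(x)$ and $\psi=\mu(x)$, give $\mu(x)=0$.

**Proof of (c).** Suppose $\kappa=0$. In the slice chart at $A$, the set $\mathcal M$ is the graph $\beta$, a submanifold of dimension $n=\dim\mathcal H^1_A$.

Let $A'=A+\beta(x)$ be nearby. By Lemma 2 at $A'$, the tangent space of this submanifold at $[A']$ lies in $\mathcal H^1_{A'}$. The connections $A$ and $A'$ have the same basic forms, and the operator $Q_B$ of $A'$ is a small perturbation of the Fredholm operator $Q_B$ of $A$. So $\dim\mathcal H^1_{A'}\le n$, and the tangent space is all of $\mathcal H^1_{A'}$. Thus $[A]$ is a smooth point.

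The lifted Reeb flow preserves the metric on $P$ defined by $g$, $A$ and the inner product on $\mathfrak g$. Its closure is therefore a compact group of automorphisms of $(P,A)$, and this group maps onto $T$. The kernel lies in $\Gamma_A=Z(G)$, which acts trivially on $\mathfrak g_P$. So $T$ acts on $\mathfrak g_P$ and commutes with $Q$.

Transversal ellipticity was seen in the proof of Lemma 1. The $T$-invariant horizontal forms are the basic ones, so

$$\operatorname{ind}(Q)^T=\dim\mathcal H^1-\dim\mathcal H^0-\dim\mathcal H^2 .$$

This equals $n$ when $\mathcal H^2=0$. ∎

## 5. Vanishing

**Proof of (d).** We use two local facts about oriented Riemannian 4-manifolds. First, if $\pi F_A=0$, the Weitzenböck formula on $\Lambda\otimes\mathfrak g_P$ is

$$2DD^*=\nabla^*\nabla+R,\qquad R=\tfrac13s_T-2W,$$

where $W$ is the half of the Weyl curvature acting on $\Lambda$ [FU, Chapter 6]. Second, on a Kähler surface $W^+$ has eigenvalue $s_T/6$ on the Kähler form and $-s_T/12$ on its orthogonal complement [D].

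For $s\in\mathcal H^2$, integration by parts gives $\|\nabla s\|^2+\langle Rs,s\rangle=0$. If $R\ge0$, then $s$ is parallel and $Rs=0$.

In case 1, $R>0$, so $s=0$. In case 2, $R$ is $0$ on $\omega$ and $s_T/2$ on its complement, so $s=\varphi\omega$ with $\varphi\in\mathcal H^0=0$. In case 3, the three parallel Kähler forms $\omega_i$ span $\Lambda$ and are killed by $R$. So $s=\sum\varphi_i\omega_i$ with $\varphi_i\in\mathcal H^0=0$. ∎

## 6. The Kähler and hyperkähler structures

**Proof of (e).** Let $I$ be $J$, or one of the $J_i$, acting on $H^*\cong H$. Let $\omega_I$ be its Kähler form. For a real basic $\mathfrak g_P$-valued 1-form $\alpha$, the Kähler identities on the local leaf spaces give

$$2\bar\partial_A^*\alpha^{0,1}=d_A^*\alpha\pm i\,(\omega_I\cdot d_A\alpha),\qquad \bar\partial_A\alpha^{0,1}=(d_A\alpha)^{0,2}.\tag{7}$$

Here the dot is pointwise contraction, and the sign depends only on conventions. So $Q\alpha=0$ is a complex-linear condition on $\alpha^{0,1}$, and $I$ preserves $\mathcal H^1_A$. Thus $I$ defines an orthogonal almost complex structure on the set of smooth points. We show that it is parallel.

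Take local coordinates $t$ and a smooth family $A=A(t)$ of representatives in a slice. The coordinate vector $\partial_i$ is represented by

$$a_i=\partial_iA-d_Au_i\in\mathcal H^1_{A},\qquad u_i=(d_A^*d_A)^{-1}d_A^*\partial_iA .$$

The $u_i$ depend smoothly on $t$, since $A(t)$ is irreducible. Vector fields are thus smooth maps $t\mapsto a(t)\in\mathcal H^1_{A(t)}$ into the fixed Hilbert space $L^2(H^*\otimes\mathfrak g_P)$. Let $\Pi$ be the orthogonal projection onto $\mathcal H^1_{A(t)}$, and define

$$\nabla_ia=\Pi(\partial_ia+[u_i,a]).$$

This connection preserves the metric, because $[u_i,\cdot\,]$ is skew-adjoint. Next, substituting $\partial_i(d_Au_j)=d_A\partial_iu_j+[\partial_iA,u_j]$ gives

$$(\partial_ia_j+[u_i,a_j])-(\partial_ja_i+[u_j,a_i])=-d_A(\partial_iu_j-\partial_ju_i+[u_i,u_j]).$$

The right side is killed by $\Pi$. So $\nabla$ is torsion-free, and is the Levi-Civita connection.

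The operator $I$ is independent of $t$ and acts only on the factor $H^*$. It therefore commutes with $\partial_i+[u_i,\cdot\,]$. It is orthogonal and preserves $\mathcal H^1_{A(t)}$, so it also commutes with $\Pi$. Hence $\nabla I=0$, and the metric is Kähler. In the transverse Calabi–Yau case this applies to $J_1,J_2,J_3$, so the metric is hyperkähler. ∎

This completes the proof of the Theorem.

## 7. Application: the spaces $Y^{p,q}$

In [BH, §5] the index in (c) is evaluated in examples. The quasi-regular examples are direct applications of Kawasaki's orbifold index theorems, which we do not repeat. The irregular example uses localisation of a distribution-valued index. Here is a more elementary derivation.

Let $Y=Y^{p,q}$ with $4p^2-3q^2$ not a square. We use the following features of the explicit metric ([GMSW, §§2 and 4], [MS, §2.2]).

- $Y$ is a simply connected Sasaki–Einstein manifold, and $T$ has rank two.
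- The spherical coordinates $(\theta,\phi)$ define a $T$-invariant fibre bundle $\rho:Y\to\mathbb{CP}^1$, holomorphic on local leaf spaces.
- Each fibre is the union of two circular $T$-orbits and a connected open set on which $T$ acts locally freely.

The transverse metric is Einstein, so its Levi-Civita connection $A$ on $\Lambda^-H^*$ is an ASD instanton with group $SO(3)$ [AHS].

**Proposition** ([BH, §5.2]). *$A$ is irreducible, and the component of $\mathcal M^*$ containing $[A]$ is Kähler of complex dimension $3$.*

*Proof.* The holonomy group of $A$ is connected. If it is not $SO(3)$, there is a nonzero parallel anti-self-dual form. Together with $J$, this splits the local leaf spaces as products of two surfaces. By the Einstein condition they are locally isometric to a round $S^2\times S^2$. The developing map $Y\to S^2\times S^2$ is then a submersion, and the components of its fibres are the Reeb orbits. So all Reeb orbits are closed, a contradiction. Thus $A$ is irreducible.

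Put $E=H^{1,0}$, so that $\mathfrak g_P\otimes\mathbb C=\mathrm{End}_0E$. Let $\chi$ denote the Euler characteristic of basic Dolbeault cohomology. By (7), $Q_B$ is identified with $(\bar\partial_A^*,\bar\partial_A)$. The Theorem shows that the component is Kähler of complex dimension $-\chi(\mathrm{End}_0E)$.

Let $V=\ker d\rho\subset E$, so $E/V=\rho^*\mathcal O(2)$. Write $V^m(n)=V^m\otimes\rho^*\mathcal O(n)$. The bundle $\mathrm{End}_0E$ has a filtration with quotients $V(-2)$, $\mathcal O$ and $V^{-1}(2)$. The invariant metric splits it smoothly, so $\chi$ is additive. We claim that

$$\chi(V^m(n))=\begin{cases}n+1,&m\ge0,\\-(n+1),&m<0.\end{cases}\tag{8}$$

This gives $\chi(\mathrm{End}_0E)=-1+1-3=-3$, as required.

To prove (8), take a generator of $T$ not proportional to $\xi$. Its horizontal $(1,0)$-part $v$ is a basic holomorphic section of $V$. On a fibre $F$ it vanishes exactly on the two circles. Away from them, any basic holomorphic section of $V^m|_F$ equals $fv^m$ with $f$ holomorphic and $T$-invariant. Then $vf=0$, so $f$ is constant. Hence $H^0_B(F,V^m)$ is $\mathbb Cv^m$ for $m\geq0$ and zero for $m<0$.

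The proof of Lemma 1 applies to $\bar\partial$ on $F$. The transverse Hodge star then identifies $H^1_B(F,V^m)$ antilinearly with $H^0_B(F,V^{-m-1})$. So the fibre cohomology is one-dimensional, in degree $j=0$ if $m\ge0$ and in degree $j=1$ if $m<0$. As $F$ varies, it forms a line bundle smoothly trivialised by the appropriate power of $v$.

It remains to apply Leray's argument. For $N=V^m(n)$, let $C^\bullet(N)$ be the two-term complex of basic sections on $Y$ with the fibrewise operator $\bar\partial$. Restricting forms to the fibres gives an exact sequence

$$0\to C^{\bullet-1}(N\otimes\rho^*\Lambda^{0,1}_{\mathbb{CP}^1})\to\Omega_B^{0,\bullet}(N)\to C^\bullet(N)\to0 .$$

The Green operators of a smooth family of self-adjoint strongly elliptic operators with constant kernel dimension depend smoothly on the parameter [Ko, Chapter 7]. So the right complex has cohomology $\Omega^0(\mathbb{CP}^1,\mathcal O(n))$, in degree $j$. The left complex has cohomology $\Omega^{0,1}(\mathbb{CP}^1,\mathcal O(n))$, in degree $j+1$.

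The connecting map obeys the Leibniz rule for functions on $\mathbb{CP}^1$. It is therefore a $\bar\partial$-operator on a line bundle of degree $n$, and has index $n+1$ by Riemann–Roch. Thus $\chi(N)=(-1)^j(n+1)$, which is (8). ∎
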